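\documentclass[letterpaper,reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\B}{\mathcal{B}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\col}{\mathrm{col}}
\newcommand{\row}{\mathrm{row}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\NP}[1]{\mathrm{NP}(#1)}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\vecc}{\mathbf{vec}}
\DeclareMathOperator{\ran}{ran}

\title[The column-row property in the row ball]{Explicit failure of the
column-row property, and Pick interpolation in the row ball}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
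Augat, Jury and Pascoe proved that the column-row constants of the free
semigroup algebras are $C_n=\sqrt n$, the largest values possible. We prove this
by writing down $n$ polynomials in two noncommuting variables and estimating
their column norm with a telescoping sum. No interpolation theory is needed. We
also give short proofs, by linear algebra alone, of their single-matrix Pick
criterion and of its limiting form at an irreducible row co-isometry.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
This note gives simpler proofs of the main results of Augat, Jury and Pascoe
\cite{AJP}. The central one for us is \cite[Theorem 1.1]{AJP}, the sharp failure
of the column-row property in the row ball. It was obtained there from a Pick
criterion and a boundary limit theorem. We show that it follows directly from an
explicit formula. Since those two theorems are principal results of \cite{AJP}
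in their own right, we then prove them as well, in full generality. The proofs
below quote no results beyond elementary matrix analysis.

\subsection{Interpolation in the row ball}
Write $\M_n$ and $\M_{s\times t}$ for the complex $n\times n$ and $s\times t$
matrices. The {\bf row ball} $\B^d$ consists of the tuples $Z=(Z_1,\dots,Z_d)$
of square matrices, of any common size, with $\|\sum_i Z_iZ_i^*\|<1$. An {\bf nc
function} $f$ assigns to each $Z\in\B^d$ a matrix of the same size, so that
$f(Z\oplus Z')=f(Z)\oplus f(Z')$, and $f(S^{-1}ZS)=S^{-1}f(Z)S$ whenever both
points lie in $\B^d$. The bounded nc functions form the algebra
$H^\infty(\B^d)$. For a matrix $F$ over this algebra we set
$\|F\|_\infty=\sup_{Z\in\B^d}\|F(Z)\|$.

The Pick problem asks when a prescribed value $F(X)=Y$ is compatible with
$\|F\|_\infty\le1$. Ball, Marx and Vinnikov \cite{BMV} characterized this by the
complete positivity of a certain map. In \cite{AJP} their theorem is combined
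with Choi's theorem and an involution from \cite{Pas} to produce a criterion in
closed form (Theorem~\ref{thm:pick} below). Its behavior at the boundary
(Theorem~\ref{thm:boundary}) is then determined using the Perron--Frobenius
theorem of Evans and H\o egh-Krohn \cite{EHK}.

\subsection{The column-row constants}
Given $f_1,\dots,f_n\in H^\infty(\B^d)$, let $F_\col$ and $F_\row$ be the column
and the row with these entries. Let $C_n$ be the best constant in
\[
\|F_\row\|_\infty\le C_n\|F_\col\|_\infty .
\]
Popescu \cite[Theorem 3.1]{Pop} identified $H^\infty(\B^d)$ completely
isometrically with the free semigroup algebra $\mathcal L_d$, generated by the
left creation operators $L_1,\dots,L_d$ on the full Fock space. Thus $C_n$ is
also the best constant in
$\|\sum_jA_jA_j^*\|^{1/2}\le C_n\|\sum_jA_j^*A_j\|^{1/2}$ for
$A_1,\dots,A_n\in\mathcal L_d$. For the multiplier algebras of normalized
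complete Pick spaces, the Drury--Arveson space among them, Hartz \cite{Har}
showed that the corresponding constants equal $1$. The row ball is at the other
extreme.

\begin{theorem}\label{thm:main}
Let $d\ge2$. Then $C_n=\sqrt n$ for every $n\ge1$. More precisely, for each
$N\ge1$ the polynomials
\begin{equation}\label{eq:f}
f_j=\frac1N\sum_{k=1}^N\big(x_1^{n-1}x_2\big)^k\,x_1^{j-1},
\qquad j=1,\dots,n,
\end{equation}
satisfy
\[
\|F_\col\|_\infty\le1+\sqrt{n/N}
\qquad\text{and}\qquad
\|F_\row\|_\infty\ge\sqrt n .
\]
\end{theorem}

The equality $C_n=\sqrt n$ is due to \cite{AJP}, and we know of no earlier proof
that avoids the Pick theorem. From that paper we keep the idea of making $f_j$
take the value $E_{1j}$, a matrix unit, at or near a row co-isometry. The new
ingredients are the formula \eqref{eq:f} and the estimate of its column norm.
Our co-isometry is the finite piece of one of the ring representations of
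Davidson and Pitts \cite{DP}, and the average in \eqref{eq:f} is a classical
peak function of the disk, applied to a word. Rational peak functions associated
with irreducible co-isometries were constructed by Martin and Shamovich
\cite{MS}.

\subsection{Readers' guide}
Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main} and
uses nothing that follows it. Section~\ref{sec:pick} derives the Pick criterion
from two Stein equations, without \cite{BMV} or Choi's theorem. The method there
is not new. Sufficiency is the lurking isometry argument, in the form given for
displacement equations by Constantinescu and Johnson \cite{CJ} (see also
\cite{PT}), and necessity is the familiar similarity attached to a strict Stein
inequality. Section~\ref{sec:boundary} obtains the boundary limit from the same
two equations and compactness. Of Perron--Frobenius theory it needs only the
standard Lemma~\ref{lem:kernel}.

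\section{Proof of Theorem \ref{thm:main}}\label{sec:main}

\begin{lemma}\label{lem:tel}
If $A,B$ are square matrices with $AA^*+BB^*\preceq I$, then the row
$[\,B\ \ AB\ \cdots\ A^mB\,]$ is a contraction for every $m\ge0$.
\end{lemma}

\begin{proof}
We have
\[
\sum_{k=0}^mA^kBB^*A^{*k}\preceq\sum_{k=0}^mA^k(I-AA^*)A^{*k}
=I-A^{m+1}(A^{m+1})^*\preceq I.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{The column.} Fix $Z\in\B^d$ and consider the contractions
\[
S=Z_1,\qquad V_j=S^{n-j}Z_2,\qquad W=S^{n-1}Z_2,\qquad
H=\frac1N\sum_{k=1}^NW^k .
\]
Put $D_j=S^{j-1}(I-V_jV_j^*)$. Since $W=S^{j-1}V_j$,
\begin{equation}\label{eq:split}
f_j(Z)=HS^{j-1}=HWV_j^*+HD_j .
\end{equation}
By Lemma~\ref{lem:tel} for the pair $(S,Z_2)$, the row $[\,V_1\ \cdots\ V_n\,]$
is a contraction. Hence so is the column with entries $HWV_j^*$. Next,
\[
D_jD_j^*\preceq S^{j-1}(I-V_jV_j^*)(S^{j-1})^*\preceq I-WW^*.
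\]
By Lemma~\ref{lem:tel} for the pair $(W,D_j)$, the row
$[\,WD_j\ \cdots\ W^ND_j\,]$ is a contraction. Multiplying it by the column
$\frac1N[\,I\ \cdots\ I\,]^*$ gives $\|HD_j\|\le1/\sqrt N$. Now
\eqref{eq:split} yields $\|F_\col(Z)\|\le1+\sqrt{n/N}$.

\emph{The row.} In $\M_n$ let
\[
X_1=\sum_{j=1}^{n-1}E_{j,j+1},\qquad X_2=E_{n1},\qquad X_i=0\quad(i>2).
\]
Then $\sum_iX_iX_i^*=I$ and $X_1^{n-1}X_2=E_{11}$, so
$f_j(X)=E_{11}X_1^{j-1}=E_{1j}$. Because $rX\in\B^d$ for $0<r<1$,
\[
\|F_\row\|_\infty^2\ge\lim_{r\nearrow1}\|F_\row(rX)\|^2
=\Big\|\sum_{j=1}^nE_{1j}E_{1j}^*\Big\|=n .
\]

Letting $N\to\infty$ gives $C_n\ge\sqrt n$. The opposite inequality holds
because every tuple satisfies
$\|F_\row\|_\infty\le\sqrt n\max_j\|f_j\|_\infty\le\sqrt n\,\|F_\col\|_\infty$.
\end{proof}

\begin{remark}
The Fock space explains the choice \eqref{eq:f}. At $Z=L$ the $V_j$ are
isometries with orthogonal ranges, so their \emph{adjoints} have column norm $1$
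and row norm $\sqrt n$. These adjoints do not belong to $\mathcal L_d$. But
\eqref{eq:split} shows that, once multiplied by $HW$, they lie within
$1/\sqrt N$ of polynomials.
\end{remark}

\begin{remark}
For $m\ge1$ take $n=N=8^m$ and multiply the polynomials \eqref{eq:f} by
$2^{-m}$. This block has column norm at most $2^{1-m}$ and row norm at least
$2^{m/2}$. Listing the blocks in succession gives an explicit sequence of
polynomials whose column is bounded and whose row is not.
\end{remark}

\section{The Pick criterion and the matrix $P_X$}\label{sec:pick}

Let $\vecc$ stack the columns of a matrix, so that
$\vecc(AHB)=(B^T\otimes A)\vecc(H)$. Let $\psi$ be the linear map on $\M_{n^2}$
determined by $(A\otimes B)^\psi=\vecc(B)\vecc(A)^T$ for $A,B\in\M_n$.

\begin{definition}[\cite{Pas,AJP}]
The {\bf elementary Pick matrix} of a point $X\in\B^d$ of size $n$ is
\[
P_X=\Big[\Big(I-\sum_{i}\overline{X_i}\otimes X_i\Big)^{-1}\Big]^\psi .
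\]
\end{definition}

The matrix $\sum_i\overline{X_i}\otimes X_i$ represents the map
$H\mapsto\sum_iX_iHX_i^*$, whose norm is at most $\|\sum_iX_iX_i^*\|<1$. So the
inverse is given by a Neumann series, and applying $\psi$ termwise gives
\begin{equation}\label{eq:gram}
P_X=\sum_w\vecc(X^w)\vecc(X^w)^* .
\end{equation}
Here $w=i_1\cdots i_k$ runs over all words, including the empty one, and
$X^w=X_{i_1}\cdots X_{i_k}$. Put $v=\vecc(I_n)$, $\Lambda_i=I_n\otimes X_i$ and
$R_i=X_i^T\otimes I_n$. Under $\vecc$, the last two are left and right
multiplication by $X_i$. Splitting off the first or the last letter of $w$ in
\eqref{eq:gram}, we get the Stein equations
\begin{equation}\label{eq:stein}
P_X-\sum_i\Lambda_iP_X\Lambda_i^*=vv^*=P_X-\sum_iR_iP_XR_i^* .
\end{equation}

We order tensor factors so that an $s\times t$ matrix $F=(f_{ab})$ of nc
functions has the value
$F(X)=\sum f_{ab}(X)\otimes E_{ab}\in\M_n\otimes\M_{s\times t}$.

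\begin{theorem}[{\cite[Theorem 3.5]{AJP}}]\label{thm:pick}
Let $X\in\B^d$ have size $n$ and let $Y\in\M_n\otimes\M_{s\times t}$. Some
$s\times t$ matrix $F$ over $H^\infty(\B^d)$ satisfies $F(X)=Y$ and
$\|F\|_\infty\le1$ if and only if
\[
\Gamma:=P_X\otimes I_s-(I_n\otimes Y)(P_X\otimes I_t)(I_n\otimes Y)^*\succeq0 .
\]
\end{theorem}

\begin{proof}
Suppose $F$ exists. The point $\Lambda=X\oplus\dots\oplus X$ lies in $\B^d$ and
$F(\Lambda)=I_n\otimes Y$. For $\ep>0$ let $P=P_X+\ep I$. By \eqref{eq:stein},
$P-\sum_i\Lambda_iP\Lambda_i^*$ is positive definite, so
$P^{-1/2}\Lambda P^{1/2}\in\B^d$. The value of $F$ at this point,
\[
(P^{-1/2}\otimes I_s)(I_n\otimes Y)(P^{1/2}\otimes I_t),
\]
is a contraction. That is,
$(I_n\otimes Y)(P\otimes I_t)(I_n\otimes Y)^*\preceq P\otimes I_s$. Let
$\ep\to0$.

Conversely, suppose $\Gamma=GG^*$ with $G\in\M_m$, $m=n^2s$. Put
$\rho_i=R_i\otimes I_s$, $u=v\otimes I_s$ and
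$y=(I_n\otimes Y)(v\otimes I_t)$. Since
$\rho_i(I_n\otimes Y)=(I_n\otimes Y)(R_i\otimes I_t)$, the second equation in
\eqref{eq:stein} gives
\[
GG^*+yy^*=\sum_i\rho_iGG^*\rho_i^*+uu^* .
\]
Whenever $M_1M_1^*=M_2M_2^*$, there is a contraction $U$ with $M_1=M_2U$: extend
the isometry $M_2^*\xi\mapsto M_1^*\xi$ by zero and take the adjoint. Hence
\begin{equation}\label{eq:lurk}
[\,G\ \ y\,]=[\,\rho_1G\ \cdots\ \rho_dG\ \ u\,]\,U,\qquad
U=\begin{bmatrix}A_1&B_1\\ \vdots&\vdots\\ A_d&B_d\\ C&D\end{bmatrix},
\qquad\|U\|\le1 .
\end{equation}
For $Z\in\B^d$ let $A(Z)=\sum_iZ_i\otimes A_i$ and $B(Z)=\sum_iZ_i\otimes B_i$.
Then
\[
U(Z):=\begin{bmatrix}A(Z)&B(Z)\\ I\otimes C&I\otimes D\end{bmatrix}
=\begin{bmatrix}Z_1\otimes I&\cdots&Z_d\otimes I&0\\ 0&\cdots&0&I\end{bmatrix}
(I\otimes U),
\]
where $I\otimes U$ is formed block by block. So $\|U(Z)\|\le1$ and
$\|A(Z)\|<1$. The formula
\[
F(Z)=I\otimes D+(I\otimes C)(I-A(Z))^{-1}B(Z)
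\]
therefore defines an $s\times t$ matrix of nc functions. If
$\xi=(I-A(Z))^{-1}B(Z)\eta$, then $U(Z)$ maps $(\xi,\eta)$ to $(\xi,F(Z)\eta)$.
Thus $\|F(Z)\eta\|\le\|\eta\|$, and $\|F\|_\infty\le1$.

To compute $F(X)$ we undo the vectorization. For each $k$, the linear map
$H\otimes K\mapsto\vecc(H)\otimes K$ identifies $\M_n\otimes\M_{s\times k}$ with
$\M_{m\times k}$. Under it, $I\otimes C$, $I\otimes D$ and $Y$ correspond to
$uC$, $uD$ and $y$. If $G_0$ corresponds to $G$, then $G_0(X_i\otimes A_i)$ and
$G_0(X_i\otimes B_i)$ correspond to $\rho_iGA_i$ and $\rho_iGB_i$. So
\eqref{eq:lurk} reads
\[
G_0=G_0A(X)+I\otimes C,\qquad Y=G_0B(X)+I\otimes D .
\]
Eliminating $G_0$ gives $Y=F(X)$.
\end{proof}

Let $\|Y\|_{\NP X}=\inf\{\|F\|_\infty:F(X)=Y\}$, and let $\alg_X$ be the unital
algebra generated by $X_1,\dots,X_d$. By \eqref{eq:gram},
$\ran P_X=\vecc(\alg_X)$. Write $P_X^{\dagger/2}$ for the pseudoinverse of
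$P_X^{1/2}$.

\begin{corollary}[{\cite[Corollary 3.8]{AJP}}]\label{cor:norm}
If $Y\in\alg_X\otimes\M_{s\times t}$, then $\|Y\|_{\NP X}=\|K\|$, where
$K=(P_X^{\dagger/2}\otimes I_s)(I_n\otimes Y)(P_X^{1/2}\otimes I_t)$.
\end{corollary}

\begin{proof}
Let $E=P_X^{1/2}\otimes I_s$. Left multiplication by the blocks of $Y$ preserves
$\alg_X$, so $EK=(I_n\otimes Y)(P_X^{1/2}\otimes I_t)$. For $c>0$, the matrix
$\Gamma$ belonging to $Y/c$ is therefore $E(I-c^{-2}KK^*)E$. As
$\ran K\subseteq\ran E$, it is positive semidefinite exactly when $\|K\|\le c$.
\end{proof}

\section{The limit at an irreducible co-isometry}\label{sec:boundary}

\begin{lemma}\label{lem:kernel}
Suppose $A_1,\dots,A_d$ generate $\M_n$ as a unital algebra. If $H\succeq0$ and
$H=\sum_iA_iHA_i^*$, then $H$ is zero or invertible.
\end{lemma}

\begin{proof}
If $H\xi=0$, then $\sum_i\|H^{1/2}A_i^*\xi\|^2=0$. So $\ker H$ is invariant
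under the $A_i^*$, which also generate $\M_n$.
\end{proof}

\begin{theorem}[{\cite[Theorem 3.9]{AJP}}]\label{thm:boundary}
Suppose $\sum_iX_iX_i^*=I_n$ and $\alg_X=\M_n$. For every
$Y\in\M_n\otimes\M_{s\times t}$,
\begin{equation}\label{eq:limit}
\lim_{r\nearrow1}\,(P_{rX}^{-1/2}\otimes I_s)(I_n\otimes Y)
(P_{rX}^{1/2}\otimes I_t)=I_n\otimes Y ,
\end{equation}
and so $\lim_{r\nearrow1}\|Y\|_{\NP{rX}}=\|Y\|$.
\end{theorem}

\begin{proof}
For $0<r<1$ let $Q_r=(1-r^2)P_{rX}$. We have $\sum_{|w|=k}X^w(X^w)^*=I_n$ for
each $k$, so by \eqref{eq:gram} the matrix $Q_r$ is positive definite with trace
$n$. Hence every sequence $r\nearrow1$ has a subsequence along which $Q_r$
converges. It suffices to prove \eqref{eq:limit} along such a subsequence. Its
limit $Q\succeq0$ has trace $n$, and \eqref{eq:stein} for $rX$ gives
\[
Q=\sum_i(I\otimes X_i)Q(I\otimes X_i)^*
=\sum_i(X_i^T\otimes I)Q(X_i^T\otimes I)^* .
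\]

The first equation says that each $n\times n$ block of $Q$ solves
$H=\sum_iX_iHX_i^*$. All solutions are scalar. Indeed, if $H$ is a Hermitian
solution with least eigenvalue $\lambda$, then $H-\lambda I$ is a singular
positive semidefinite solution, so it vanishes by Lemma~\ref{lem:kernel}. For
general $H$, take real and imaginary parts. Thus $Q=M\otimes I_n$ with
$M\succeq0$ and $M\ne0$.

The second equation now says that $M=\sum_iX_i^TM(X_i^T)^*$. The $X_i^T$
generate $\M_n$, so $M$ is invertible by Lemma~\ref{lem:kernel}. The expression
in \eqref{eq:limit} is unchanged when $P_{rX}$ is replaced by $Q_r$, so it
converges to
\[
(M^{-1/2}\otimes I_{ns})(I_n\otimes Y)(M^{1/2}\otimes I_{nt})=I_n\otimes Y .
\]
The last assertion follows from Corollary~\ref{cor:norm}.
\end{proof}

\end{document}
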